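\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[margin=1.25in]{geometry}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\K{{\mathbf k}}
\def\w{\mathcal W}
\def\rw{\mathcal{RW}}
\def\n{\mathcal N}
\def\bb{\mathcal B}
\def\cc{\mathcal C}
\def\dd{\mathcal D}
\def\ee{\mathcal E}
\def\jj{\mathcal J}
\def\pp{\mathcal P}
\def\qq{\mathcal Q}
\def\rr{\mathcal R}
\def\T{\mathcal T}
\def\fk{\mathfrak f}
\def\pk{\mathfrak p}
\def\p{\partial}
\def\ainf{A_\infty}
\def\wf{\widehat{\w}_F}
\def\wfi{\widehat{\w}_{F,\infty}}
\def\homf{\hom^{\mathrm{fin}}}
\def\CC{\mathrm{CC}}
\def\HH{\mathrm{HH}}
\def\Hom{\mathrm{Hom}}
\def\Tw{\mathrm{Tw}\,}
\def\cone{\mathrm{cone}}
\def\rmod{\mathrm{mod}\text{-}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
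\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Gao identified the negatively wrapped Fukaya category of a Liouville pair with the categorical formal completion of the partially wrapped Fukaya category along the stop. He assumed stop removal, properness, and non-degeneracy of both the manifold and the stop. We drop properness and non-degeneracy of the stop. The category is then a formal neighborhood of the stop and of infinity together, which we define algebraically. We give a necessary and sufficient finite rank condition for it to reduce to the formal completion. For a Weinstein stop containing a page of an open book, we prove the equivalence with the formal completion in every Liouville manifold.
\end{abstract}

\title{Negative wrapping and categorical formal completions without properness}
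\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper computes the negatively wrapped Fukaya category of a Liouville pair from a partially wrapped Fukaya category that need not be proper. It also decides when the answer is a categorical formal completion.

Let $\bar X$ be a Liouville manifold of dimension $2n$, and let $F_0\subset\p_\infty\bar X$ be a Liouville hypersurface with completion $F$ and core $\fk$. All Fukaya categories are $\Z$-graded and linear over a field $\K$. We write $CW_F^*$ for the morphism complexes of the partially wrapped category $\w(\bar X,F_0)$, and $HW^*_F$ for their cohomology. The \emph{negatively wrapped Fukaya category} $\n(\bar X,F_0)$ of Gao \cite{Gao1} has the same objects, and its morphism complexes are
\[
\cone\big(CW^*(K,L;-H)\to CW_F^*(K,L;H)\big).
\]
Thus negative chords may cross the stop, while positive chords may not. For the empty stop one obtains the Rabinowitz Fukaya category $\rw(\bar X)$ of \cite{GGV}.

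Let $\dd\subset\w(\bar X,F_0)$ be the full subcategory on the image of the cup functor $\w(F)\to\w(\bar X,F_0)$. The pair \emph{satisfies stop removal} if $\w(\bar X,F_0)/\dd\to\w(\bar X)$ is a quasi-equivalence. This holds when $F$ is Weinstein \cite{GPS2}; we include in that term the generic condition that the cocores be properly embedded. The stop is \emph{full} if $\w(\bar X,F_0)$ is proper. A Liouville manifold is \emph{non-degenerate} if it satisfies Abouzaid's generation criterion, as Weinstein manifolds do.

Restricting Yoneda modules to $\dd$ gives a functor
\[
\Psi:\n(\bar X,F_0)\to\wf
\]
to Efimov's formal completion \cite{E1} of $\w(\bar X,F_0)$ along $\dd$. Gao's main theorem \cite[Theorem 1.1]{Gao1} states that $\Psi$ is a quasi-equivalence if $\bar X$ and $F$ are non-degenerate, stop removal holds, and the stop is full. At the other extreme, Ganatra, Gao and Venkatesh \cite{GGV} identify $\rw(\bar X)$, for non-degenerate $\bar X$, with Efimov's formal punctured neighborhood of infinity $\widehat{\w(\bar X)}_\infty$ \cite{E2}. Neither result covers a stop that is nonempty and not full, such as one point at one end of the cylinder.

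In \S\ref{sec:relative} we attach a dg category $\widehat{\cc}_{\dd,\infty}$ to any $\ainf$-category $\cc$ with a full subcategory $\dd$. It recovers $\widehat\cc_\infty$ when $\dd$ is empty, and the formal completion along $\dd$ when $\cc$ is proper. For $\cc=\w(\bar X,F_0)$ we denote it by $\wfi$.

\begin{thm}\label{thm:main}
Let $(\bar X,F)$ be a Liouville pair satisfying stop removal.
\begin{enumerate}[label=(\roman*)]
\item The canonical functor $\w(\bar X,F_0)\to\wfi$ extends to an $\ainf$-functor
\[
T:\n(\bar X,F_0)\to\wfi .
\]
\item If $\bar X$ is non-degenerate, then $T$ is a quasi-equivalence.
\end{enumerate}
\end{thm}

The theorem applies to every Weinstein pair. It does not require $F$ to be non-degenerate, nor $\w(\bar X,F_0)$ to be smooth or proper.

To say when $\Psi$ itself is an equivalence, we use \emph{exhausting sequences}
\[
L=L_0\to L_1\to L_2\to\cdots .
\]
When $F$ is Weinstein, one may take a cofinal sequence of negative wrappings of $L$ through the stop. In general the $L_k$ are twisted complexes (Definition \ref{def:exhausting}). The conditions below do not depend on the sequence chosen.

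\begin{defn}
The stop is \emph{eventually full} if, for all Lagrangians $K,L$ and every $k$, the map $HW_F^*(K,L_k)\to HW_F^*(K,L_m)$ has finite rank for some $m\ge k$.
\end{defn}

\begin{thm}\label{thm:criterion}
Let $(\bar X,F)$ satisfy stop removal, and consider the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $\Psi$ is a quasi-equivalence.
\item For every Lagrangian $L$ and every $k$, there is $m\ge k$ such that the morphism $L_k\to L_m$ lies in the image of the continuation map
\[
c:HW_F^n(L_m,L_k)^\vee\to HW_F^0(L_k,L_m).
\]
\item The stop is eventually full.
\end{enumerate}
Then (a) and (b) are equivalent, and they imply (c). If $\bar X$ is non-degenerate, all three are equivalent.
\end{thm}

A full stop is eventually full. So Theorem \ref{thm:criterion} removes non-degeneracy of $F$ from Gao's theorem, and replaces fullness by the weakest possible condition. Condition (b) can be checked geometrically, and this gives a result with no hypothesis on $\bar X$.

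\begin{thm}\label{thm:page}
Let $\bar X$ be any Liouville manifold. Suppose that $F$ is Weinstein and that $F_0$ contains a page of an open book supporting $\p_\infty\bar X$. Then $\Psi$ is a quasi-equivalence.
\end{thm}

Such stops need not be full (Example \ref{ex:notfull}). Theorem \ref{thm:page} is a counterpart of \cite[Theorem 1.4]{Gao1}, which also avoids non-degeneracy but assumes bounded Reeb dynamics and smoothness of $\w(\bar X,F_0)$. Since Weinstein pages always exist \cite{Gi,BHH}, we get an algebraic formula for the Rabinowitz category of an arbitrary Liouville manifold.

\begin{cor}\label{cor:rw}
For every Liouville manifold $\bar X$ and every Weinstein page $F_0\subset\p_\infty\bar X$, there is a quasi-equivalence $\rw(\bar X)\simeq\wf/\dd$.
\end{cor}

We also show that all functors $\n(\bar X,F_0)\to\wf$ extending the canonical functor on $\w(\bar X,F_0)$ are homotopic (Proposition \ref{prop:unique}). This answers the conjecture at the end of \cite[\S4.7]{Gao1}, which compares two such extensions.

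\subsection{The remaining hypotheses}

Stop removal is close to necessary. If $\Psi$ is a quasi-equivalence, then $\w(\bar X,F_0)/\dd\to\w(\bar X)$ is cohomologically full. It is then fully faithful if $\w(\bar X,F_0)$ is smooth and proper (Corollary \ref{cor:necessary}).

We do not know whether non-degeneracy of $\bar X$ can be dropped from Theorem \ref{thm:main}(ii), or from the implication (c)$\Rightarrow$(a). Dropping it from the latter, for arbitrary collections of Lagrangians, would prove Arnold's chord conjecture for the boundary of every graded spin exact Lagrangian $L$. Indeed, take the empty stop and the single object $L$. If $\p_\infty L$ has no Reeb chord, then (c) holds, while (a) says that the Rabinowitz cohomology $H^*(\p_\infty L)$ vanishes. See \cite{Ga2,Ra} for the relation between non-degeneracy, non-properness and chords.

\subsection{Relation with earlier work}

We introduce no new moduli spaces. The Floer theory is taken from \cite{Gao1,GGV,Ga1,GPS1,GPS2}, and the facts used in the main proofs are stated in \S\ref{sec:properties}, \S\ref{sec:wrapping} and Theorem \ref{thm:ggv}.

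After \cite{Gao1} and \cite{GGV}, the closest work is that of Kuwagaki and Shende \cite{KS}. They compute morphisms at infinity for a localization of a smooth and proper category along a subcategory preserved by the Serre functor. Inverse limits over negative wrappings, as in Lemma \ref{lem:complete}, appear there. We have no Serre functor, and Proposition \ref{prop:key} takes its place.

The use of $\ainf$-structures on cones of continuation maps goes back to Seidel \cite{S2}, as does the relation between duality and wrapping once around a fibration, which motivates Theorem \ref{thm:page}. Our treatment of the continuation map as a Hochschild cochain is that of the quadratic term of a pre-Calabi--Yau structure \cite{KTV}. Linear topologies on Rabinowitz complexes are studied in \cite{CO,Gao2}. The functor $T$ is a relative version of the functor of \cite{GGV}, written in the manner of classical Toeplitz operators.

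\subsection*{Overview of paper}
The algebraic constructions are in \S\ref{sec:algebra}. In \S\ref{sec:fukaya} we collect the properties of the Fukaya categories and define $\Psi$. The three theorems are proved in \S\ref{sec:equivalence}. Appendix \ref{app} contains a duality lemma for topological complexes.

\section{Categorical formal neighborhoods}\label{sec:algebra}

\subsection{Algebraic preliminaries}

Categories and modules are cohomologically unital. We write $H$ for cohomology and $V^\vee$ for the graded dual. Rank always means total rank, and $\pm$ denotes a Koszul sign. For an object $L$ of an $\ainf$-category $\cc$, let
\[
\cc_L=\cc(-,L),\qquad \cc^L=\cc(L,-)
\]
be the right and left Yoneda modules. Modules and bimodules extend to $\Tw\cc$, and quasi-isomorphisms between them can be checked on $\cc$. This extension does not change module morphisms, tensor products or Hochschild complexes, up to quasi-isomorphism.

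A pre-morphism $t$ between right modules $M,N$ is a collection of maps $t(m,a_l,\dots,a_1)$. We say that it has \emph{finite rank} if $m\mapsto t(m,a_l,\dots,a_1)$ has finite rank for each fixed tuple $a_l,\dots,a_1$, $l\ge0$. These pre-morphisms form a two-sided dg ideal $\homf$ in $\rmod\cc$. In terms of Hochschild cochains,
\[
\hom_\cc(M,N)=\CC^*(\cc,\hom_\K(M,N)),\qquad
\homf_\cc(M,N)=\CC^*(\cc,M^\vee\otimes N).
\]
Both preserve quasi-isomorphisms and short exact sequences in each variable. For a left module $M'$ we have $\HH_*(\cc,M'\otimes N)=H(N\otimes_\cc M')$.

The inverse dualizing bimodule is
\begin{equation}\label{eq:shriek}
\cc^!(K,L)=\CC^*(\cc,\cc^K\otimes\cc_L)\ \subset\ \homf_\cc\big((\cc^K)^\vee,\cc_L\big).
\end{equation}
For every bimodule $P$ there is a natural evaluation map $H(\cc^!\otimes_{\cc^e}P)\to\HH^*(\cc,P)$. For $P=\cc^K\otimes\cc_L$ it is the Yoneda isomorphism.

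A cocycle $c\in\CC^n(\cc,\cc^!)$ gives a morphism $\cc\to\cc^![n]$ in the derived category of bimodules. Composing with evaluation, we get maps of degree $n$,
\begin{equation}\label{eq:gamma}
\gamma_P:\HH_*(\cc,P)\to\HH^*(\cc,P),
\end{equation}
which are natural in $P$. Let $c_L\in\cc^!(L,L)$ be the length zero term of $c$. By \eqref{eq:shriek} it is a closed finite rank morphism $(\cc^L)^\vee\to\cc_L$.

\begin{lem}\label{lem:formula}
Let $M$ be a right module, and let $x\in M(L)^\vee$ be a cocycle. Define $\rho_x:M\to(\cc^L)^\vee$ by
\[
\rho_x(m,a_l,\dots,a_1)(z)=\pm x\big(\mu_M(m,a_l,\dots,a_1,z)\big).
\]
Under the identification $\HH_*(\cc,M^\vee\otimes\cc_L)=HM(L)^\vee$, we have
\[
\gamma[x]=\pm[c_L\circ\rho_x]\in H\homf_\cc(M,\cc_L).
\]
\end{lem}
\begin{proof}
For $P=\cc^L\otimes\cc_L$, the map $\gamma_P$ sends the unit in $\HH_*(\cc,P)=H\cc(L,L)$ to $[c_L]$. Let $\lambda_x:\cc^L\to M^\vee$ be the Yoneda morphism of $x$. The bimodule map $\lambda_x\otimes1$ sends the unit to $[x]$. On Hochschild cochains it acts by precomposition with the transpose of $\lambda_x$, which is $\rho_x$. Now use naturality of $\gamma$.
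\end{proof}

\subsection{The formal completion}

Let $\dd\subset\cc$ be a full subcategory. The \emph{formal completion} $\widehat\cc_\dd$ has the objects of $\cc$ and the morphism complexes $\hom_\dd(\cc_K,\cc_L)$; see \cite{E1} and \cite[Proposition 2.11]{Gao1}. The restricted Yoneda functor is denoted by $y:\cc\to\widehat\cc_\dd$.

Call a left or right $\cc$-module \emph{local} if it is acyclic on $\dd$. Call a right module \emph{torsion} if it lies in the smallest triangulated subcategory of the derived category that is closed under direct sums and contains $\cc_D$ for all $D\in\dd$.

\begin{lem}\label{lem:torsion}
Let $U$ be a torsion module.
\begin{enumerate}[label=(\roman*)]
\item The complexes $\hom_\cc(U,M)$ and $U\otimes_\cc M'$ are acyclic if $M$ and $M'$ are local.
\item The restriction $\hom_\cc(U,N)\to\hom_\dd(U,N)$ is a quasi-isomorphism for every $N$.
\end{enumerate}
\end{lem}
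\begin{proof}
For $U=\cc_D$ these follow from the Yoneda lemma. They are preserved by shifts, cones and direct sums.
\end{proof}

A \emph{hull} of $L$ is an inclusion of right modules $\cc_L\subset M$ such that $M$ is local and $M/\cc_L$ is torsion. The bar model of $(\cc/\dd)(-,L)$ is an example. By Lemma \ref{lem:torsion}(i), any two hulls of $L$ are homotopy equivalent under $\cc_L$.

\begin{defn}\label{def:exhausting}
An \emph{exhausting sequence} for $L$ is a sequence of closed degree zero morphisms $f_k:L_k\to L_{k+1}$ in $\Tw\cc$, with $L_0=L$, whose cones are split-generated by $\dd$, and such that $\varinjlim_kH\cc(D,L_k)=0$ for all $D\in\dd$.
\end{defn}

Such sequences exist if $\dd$ has countably many objects and the morphism spaces have countable dimension. To construct one, let $L_{k+1}$ be the cone of a morphism $D[d]\to L_k$ with $D\in\dd$. By a diagonal enumeration, these morphisms can be made to run through the images of homogeneous bases of all the spaces $H\cc(D,L_i)$.

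The mapping telescope of the modules $\cc_{L_k}$ is a hull of $L$. Consequently
\begin{equation}\label{eq:colim}
\varinjlim_kH\cc(K,L_k)=H(\cc/\dd)(K,L)\qquad (K\in\Tw\cc).
\end{equation}
In particular, any two exhausting sequences are isomorphic as ind-objects of $H^0\Tw\cc$. The tail starting at $L_k$ is exhausting for $L_k$. Finally, suppose that the cone of $f:L_k\to L'$ is split-generated by $\dd$. Then \eqref{eq:colim} shows that $L_k\to L_m$ factors through $f$ for large $m$.

\begin{lem}\label{lem:complete}
Let $N$ be a right module. The restriction $\hom_\cc(\cc_L,N)\to\hom_\dd(\cc_L,N)$ is a quasi-isomorphism if and only if the map
\begin{equation}\label{eq:shift}
\prod_kHN(L_k)\to\prod_kHN(L_k),\qquad (x_k)_k\mapsto(x_k-x_{k+1}f_k)_k
\end{equation}
is bijective.
\end{lem}
\begin{proof}
Let $M$ be the telescope, and apply restriction to the sequence $\cc_L\to M\to M/\cc_L$. It is a quasi-isomorphism for $M/\cc_L$, by Lemma \ref{lem:torsion}(ii). For $M$, its target is acyclic. So it is a quasi-isomorphism for $\cc_L$ exactly when $\hom_\cc(M,N)$ is acyclic. The exact triangle defining the telescope turns this into bijectivity of \eqref{eq:shift}.
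\end{proof}

\subsection{The formal neighborhood of a subcategory and of infinity}\label{sec:relative}

Let $\T$ be the dg category whose objects are pairs $(L,M)$, with $M$ a hull of $L$, and whose morphisms are
\[
\T\big((K,M),(L,M')\big)=\{t\in\hom_\cc(M,M'): t\text{ carries }\cc_K\text{ into }\cc_L\}.
\]
Restriction to $\hom_\cc(\cc_K,\cc_L)$ is onto. Its kernel $\hom_\cc(M/\cc_K,M')$ is acyclic by Lemma \ref{lem:torsion}(i). Hence $\T$ is canonically quasi-equivalent to $\cc$. The subcomplexes
\[
\jj\big((K,M),(L,M')\big)=\homf_\cc(M,\cc_L)
\]
form a two-sided dg ideal of $\T$.

\begin{defn}
We define $\widehat\cc_{\dd,\infty}$ to be the quotient of $\T$ by the ideal $\jj$. Its canonical functor is $\cc\simeq\T\to\T/\jj$.
\end{defn}

If $\dd$ is empty, we may take $M=\cc_L$, and the morphism complexes are $\hom_\cc/\homf_\cc$ between Yoneda modules. This is Efimov's $\widehat\cc_\infty$. (The model in \cite{GGV} uses the cone of the inclusion $\homf_\cc\to\hom_\cc$, which projects quasi-isomorphically to the quotient.)

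\begin{prop}
If $\cc$ is proper, then $\widehat\cc_{\dd,\infty}\simeq\widehat\cc_\dd$.
\end{prop}
\begin{proof}
Send $(L,M)$ to the restriction of $(M/\cc_L)[-1]$ to $\dd$, which is quasi-isomorphic to the restriction of $\cc_L$. This defines a dg functor on $\T/\jj$. The map $\T\to\hom_\cc(M/\cc_K,M'/\cc_L)$ is onto, with kernel $\hom_\cc(M,\cc_L)$. By Lemma \ref{lem:torsion}(ii), it therefore suffices that $\homf_\cc(M,\cc_L)\to\hom_\cc(M,\cc_L)$ be a quasi-isomorphism. This holds because properness makes $M^\vee\otimes\cc_L\to\hom_\K(M,\cc_L)$ a quasi-isomorphism of bimodules.
\end{proof}

\section{The Fukaya categories}\label{sec:fukaya}

\subsection{The Rabinowitz and negatively wrapped categories}\label{sec:properties}

We use the setup of \cite[\S3]{Gao1}, with a countable collection of Lagrangians disjoint from $F_0$ at infinity and a quadratic Hamiltonian compatible with the stop. On these objects put
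\[
\cc=\w(\bar X,F_0),\qquad \bb=\w(\bar X),\qquad \n=\n(\bar X,F_0),\qquad \rr=\rw(\bar X).
\]
We write $\mu$ for the operations of $\rr$, which count popsicles. We need the following properties of the construction.

\begin{enumerate}[label=(F\arabic*)]
\item The spaces $\bb(K,L)$ have countable dimension, and
\[
\rr=\bb\oplus\qq,\qquad \n=\cc\oplus\qq,\qquad \qq(K,L)=\bb(L,K)^\vee[1-n].
\]
The subspaces $\cc$, $\bb$ and $\n$ are closed under $\mu$. The objects of $\dd$ are zero in $\bb$. See \cite[\S\S3.4, 3.5, 3.11]{Gao1}. Let $\pi_+$ and $\pi_-$ be the projections of $\rr$ to $\bb$ and $\qq$.

\item The $\bb$-bimodule $\rr/\bb=\qq$ is the shifted linear dual of the diagonal bimodule \cite[\S5.6]{GGV}. Its operations count popsicles without sprinkles. These are ordinary disks with one output, and we give them the Floer data used for $\bb$.

\item Fix all inputs of $\mu^d$ but one. As a function of the remaining input $x\in\qq(K,L)$, the element $\pi_+\mu^d(\dots,x,\dots)$ is the contraction of $x$ with a tensor in the algebraic tensor product $\bb(L,K)\otimes\bb$. In particular, this function has finite rank.

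This is the action estimate of \cite{GGV} that defines $\mu$ on direct products. When the output is in $\bb$, the $\qq$-inputs are geometrically outputs as well. For fixed geometric inputs, only finitely many tuples of geometric outputs occur.

\item Put $\n^0=\n$. For $p\ge1$, let $\n^p\subset\qq$ consist of the functionals that vanish on all chords crossing the stop fewer than $p$ times. This filtration is complete and Hausdorff in each degree, and
\[
\mu^d(\n^{p_d},\dots,\n^{p_1})\subset\n^{p_1+\dots+p_d}.
\]
Indeed, by \cite[Lemma 3.17]{Gao1} and positivity of intersections, the signed crossing number of the output is at most the sum of those of the inputs.
\end{enumerate}

These properties pass to twisted complexes over $\cc$. From now on, \emph{the objects of all four categories are the twisted complexes over $\w(\bar X,F_0)$}, and we say ``Lagrangian'' for an original object. Full faithfulness of our functors can be checked on Lagrangians. Under stop removal, $\bb$ is Morita equivalent to the whole of $\w(\bar X)$, and the $\cc$-module $\bb_L$ is a hull of $L$.

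\subsection{The continuation map}\label{sec:continuation}

By (F4), $\n^1$ is an ideal. The quotient
\[
\ee=\n/\n^1=\cc\oplus\pp,\qquad \pp(K,L)=\cc(L,K)^\vee[1-n],
\]
is the category called $\n_{>-1}$ in \cite{Gao1}. The extension of $\cc$-bimodules $\cc\to\ee\to\pp$ has a connecting homomorphism $c:\pp\to\cc[1]$. Its components are $\pi_+\mu(a_r,\dots,a_1,\phi,a'_s,\dots,a'_1)$, and its leading term is the continuation map.

We may regard $c$ as a Hochschild cocycle with values in the bimodule $(K,L)\mapsto\hom_\cc((\cc^K)^\vee,\cc_L)$. By (F3), it takes values in the sub-bimodule \eqref{eq:shriek}. Thus
\[
c\in\CC^n(\cc,\cc^!).
\]
From now on $\gamma$ denotes the associated transformation \eqref{eq:gamma}.

\begin{lem}\label{lem:symmetry}
For homogeneous classes $\phi\in H\pp(K,L)$ and $\psi\in H\pp(L,K)$, we have $\psi(c\phi)=\pm\phi(c\psi)$.
\end{lem}
\begin{proof}
Regard representing cocycles as elements of $\ee$, so that $\mu^1\phi=c\phi$ and $\mu^1\psi=c\psi$. Project the Leibniz rule for $\mu^2(\psi,\phi)$ to $\pp(K,K)$. This gives $\psi\cdot c\phi=\pm\, c\psi\cdot\phi$ in cohomology. Evaluate both functionals on the unit of $K$, using (F2).
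\end{proof}

\subsection{The functor $\Psi$}

Let $\Psi^0:\n\to\rmod\dd$ be the restricted Yoneda functor $L\mapsto\n_L|_\dd$. For $D\in\dd$ the complex $\qq(D,L)$ is acyclic, since $D$ is zero in $\bb$. So the inclusions
\[
u_L:\cc_L|_\dd\to\n_L|_\dd
\]
are quasi-isomorphisms, and hence homotopy equivalences. Transporting $\Psi^0$ along them gives a functor $\Psi:\n\to\widehat\cc_\dd=\wf$ that is the identity on objects. It comes with a natural quasi-isomorphism $\Psi\to\Psi^0$ with components $[u_L]$.

\begin{rem}
The formula in \cite[\S4.3]{Gao1} records only the part of the Yoneda action with output in $\cc$. We keep the whole output, because $\pi_+$ need not be a chain map. The next proposition shows that the functor is in any case determined by its restriction along the inclusion $j:\cc\to\n$.
\end{rem}

\begin{prop}\label{prop:unique}
The functor $\Psi\circ j$ is homotopic to $y$. If $G:\n\to\wf$ is any $\ainf$-functor with $G\circ j$ homotopic to $y$, then $G$ is homotopic to $\Psi$.
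\end{prop}
\begin{proof}
Let $\eta$ be a natural transformation between two functors to a dg category that agree on objects. Suppose that all the classes $[\eta_L]$ are identities. After adding a coboundary, we may assume that the $\eta_L$ are strict identities. Deleting these length zero terms then gives, up to sign, a homotopy in the sense of \cite[(1h)]{S1}. The $u_L$ form a natural transformation $y\to\Psi^0j$, so the first assertion follows.

For the second, $G$ induces a natural transformation from $\Psi^0$ to the functor
\[
L\mapsto\hom_\dd(G(-),G(L))|_\dd .
\]
The homotopy $Gj\simeq y$ identifies this functor with $L\mapsto\hom_\dd(y(-),G(L))|_\dd$. The Yoneda lemma for $\dd$ identifies the latter with $G$. We obtain $\eta:\Psi^0\to G$.

The class $[\eta_Lu_L]$ results from the same construction applied to $Gj$. That construction is invariant under isomorphism of functors, so we may compute the class using $y$. It is then the Yoneda map followed by its inverse. Hence the composite $\Psi\to\Psi^0\to G$ has identity components, and the first paragraph applies.
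\end{proof}

\subsection{Wrapping}\label{sec:wrapping}

The facts in this subsection are needed only for Weinstein stops, in \S\ref{sec:pages}. Let $\mathfrak g\subset\p_\infty\bar X$ be closed. The first three facts are from \cite[\S3]{GPS1} and \cite[\S2]{GPS2}.

\begin{enumerate}[label=(W\arabic*)]
\item $HW_{\mathfrak g}(K,L)$ is the direct limit of the groups $HF(K^w,L)$ over positive isotopies of $K$ avoiding $\mathfrak g$. One may equally use negative isotopies of $L$. Shrinking the stop gives natural maps, and $HW_{F_0}=HW_\fk$. These groups agree with $H\cc$; see \cite[\S3.2]{Gao1} and \cite{Sy}.

\item A negative isotopy from $L$ to $L'$ gives a continuation element in $HF^0(L,L')$, which is invertible in $\w(\bar X)$. An isotopy of $K$ avoiding $\p_\infty L$ at infinity induces an isomorphism on $HF(K,L)$. If the isotopy is positive, this isomorphism is the continuation map.

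\item A positive isotopy in the complement of $\mathfrak g$ that leaves every compact subset of $\p_\infty\bar X\setminus\mathfrak g$ is cofinal.

\item If $\p_\infty K\cap\p_\infty L=\varnothing$, then $c$ is, up to sign, the composite
\[
HW_F^{n-*}(L,K)^\vee\to HF^{n-*}(L,K)^\vee\cong HF^*(K,L)\to HW_F^*(K,L).
\]
This is the factorization through a Hamiltonian of small slope in the proof of \cite[Lemma 3.15]{Gao1}. The homotopy there counts curves with no inputs. Their outputs do not cross the stop, so the factorization holds in the partially wrapped complexes.
\end{enumerate}

Let $F$ be Weinstein. Then a generic Legendrian misses $\fk$. It can be pushed off $F_0$ by an isotopy that avoids $\fk$ and is supported in a small neighborhood of $F_0$. So every Lagrangian $L$ has a cofinal sequence of negative wrappings $L_k$ in $\bar X$ that are disjoint from $F_0$ at infinity.

This sequence is exhausting. Its cones vanish in $\bb$, so they are split-generated by $\dd$, by stop removal. By (W1) and cofinality, every class in $HW_F(K,L_k)$ comes from $HF(K,L_m)$ once it is pushed forward to some $L_m$. Thus $\varinjlim_kHW_F(K,L_k)$ is a quotient of $\varinjlim_mHF(K,L_m)=H\bb(K,L)$. The latter vanishes for $K\in\dd$.

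\section{The categorical equivalences}\label{sec:equivalence}

\subsection{Constructing the functor $T$}

In this subsection and the next we assume stop removal. Put $T(L)=(L,\bb_L)$. For composable $x_i\in\n$, $b\in\bb$ and $a_i\in\cc$, define
\begin{equation}\label{eq:toeplitz}
T^d(x_d,\dots,x_1)(b,a_l,\dots,a_1)=\pi_+\mu(x_d,\dots,x_1,b,a_l,\dots,a_1).
\end{equation}
If $b\in\cc$, the right side lies in $\pi_+\n=\cc$. So $T^d$ takes values in $\T$.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Apply $\pi_+$ to the $\ainf$-relation of $\rr$ for the inputs in \eqref{eq:toeplitz}. Whenever the inner operation contains $b$, split its output using $1=\pi_++\pi_-$. The result is the functor equation for $T$, together with the extra terms
\begin{equation}\label{eq:defect}
\pm\pi_+\mu\big(x_d,\dots,x_{i+1},\ \pi_-\mu(x_i,\dots,x_1,b,a_l,\dots,a_{r+1}),\ a_r,\dots,a_1\big),
\end{equation}
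where $1\le i\le d$ and $0\le r\le l$. All inputs of the outer operation in \eqref{eq:defect} lie in $\n$, so the value lies in $\cc$. By (F3), each term has finite rank as a function of $b$. The extra terms therefore belong to $\jj$, and $T$ is an $\ainf$-functor to $\T/\jj$.

If all $x_i$ lie in $\cc$, the terms \eqref{eq:defect} vanish. So $Tj$ is a functor to $\T$ lifting the Yoneda embedding, as required.
\end{proof}

For $d=1$, the extra terms define a map $\sigma:\qq(K,L)\to\homf_\cc(\bb_K,\cc_L)[1]$,
\begin{equation}\label{eq:sigma}
\sigma(x)(b,a_l,\dots,a_1)=\sum_r\pm\pi_+\mu\big(\pi_-\mu(x,b,a_l,\dots,a_{r+1}),a_r,\dots,a_1\big).
\end{equation}

\begin{lem}\label{lem:sigma}
The functor $T$ is a quasi-equivalence if and only if $\sigma$ is a quasi-isomorphism for all $K,L$. On cohomology, $\sigma$ equals $\pm\gamma_P$ for $P=\bb_K^\vee\otimes\cc_L$.
\end{lem}
\begin{proof}
The map $\sigma\pi_-$ is the failure of $T^1:\n\to\T$ to commute with the differentials. So $(\pm\sigma\pi_-,T^1)$ is a chain map from $\n$ to $\cone(\jj\to\T)$, and this cone is quasi-isomorphic to $\T/\jj$. The chain map restricts to the quasi-isomorphism $\cc\to\T$, and induces $\pm\sigma$ on the quotients. Also $T$ is essentially surjective, since all hulls of $L$ are isomorphic in $H^0\T$. This proves the first assertion.

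By (F4), the outer operation in \eqref{eq:sigma} depends only on the image of its first input in $\pp$, and it is $c_L$. By (F2), the image of the inner operation in $\pp$ is $\rho_x$ for $M=\bb_K$. Now apply Lemma \ref{lem:formula}.
\end{proof}

\subsection{Duality relative to the stop}

For the empty stop, \eqref{eq:toeplitz} counts the popsicles that define the $\hom_\K$-valued part of the functor $\Phi$ of \cite{GGV}; compare \cite[\S\S4.2, 4.6]{Gao1}. So in that case $T$ is $\Phi$ followed by the projection from the cone to the quotient. We can therefore state the two results that we need as follows.

\begin{thm}[{\cite{Ga1}, \cite[Theorem 1.1]{GGV}}]\label{thm:ggv}
Let $\bar X$ be non-degenerate.
\begin{enumerate}[label=(\roman*)]
\item The category $\w(\bar X)$ is smooth, and $\w(\bar X)^![n]\simeq\w(\bar X)$ as bimodules.
\item For the empty stop, $T$ is a quasi-equivalence.
\end{enumerate}
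\end{thm}

The next proposition transfers this duality from $\bb$ to $\cc$, with no finiteness assumption on $\cc$.

\begin{prop}\label{prop:key}
Suppose that $\bar X$ is non-degenerate. Let $P$ be a $\cc$-bimodule such that $P(D,D')$ is acyclic for all $D,D'\in\dd$. Then $\gamma_P$ is surjective.
\end{prop}
\begin{proof}
\emph{Step 1: $\gamma_P$ is bijective for $P=\bb_K^\vee\otimes\bb_L$.}
By Lemma \ref{lem:torsion}(i) we have $\bb\otimes_\cc\bb\simeq\bb$. Hence, for every $\bb$-bimodule $P$, the natural maps
\begin{equation}\label{eq:epi}
\HH_*(\cc,P)\to\HH_*(\bb,P),\qquad \HH^*(\bb,P)\to\HH^*(\cc,P)
\end{equation}
are isomorphisms. Consider the composite
\begin{equation}\label{eq:composite}
\qq(K,L)[-1]\xrightarrow{\ \sigma\ }\homf_\cc(\bb_K,\cc_L)\to\homf_\cc(\bb_K,\bb_L).
\end{equation}
By \eqref{eq:sigma}, it is the map $\sigma$ of the empty stop, followed by restriction from $\bb$ to $\cc$. It is therefore a quasi-isomorphism, by Theorem \ref{thm:ggv}(ii), Lemma \ref{lem:sigma} and \eqref{eq:epi}.

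The inclusion $\bb_K^\vee\otimes\cc_L\to\bb_K^\vee\otimes\bb_L$ is an isomorphism on Hochschild homology, since Lemma \ref{lem:torsion}(i) gives
\begin{equation}\label{eq:vanish}
\HH_*\big(\cc,\bb_K^\vee\otimes(\bb_L/\cc_L)\big)=H\big((\bb_L/\cc_L)\otimes_\cc\bb_K^\vee\big)=0.
\end{equation}
By Lemma \ref{lem:sigma} and naturality, \eqref{eq:composite} induces $\pm\gamma_P$. This proves Step 1.

\emph{Step 2: $\gamma_P$ is bijective for every $\bb$-bimodule $P$.}
Work in the derived category of $\bb$-bimodules. By \eqref{eq:epi} and Theorem \ref{thm:ggv}(i), the source and the target of $\gamma_P$ are both naturally isomorphic to $\Hom^*(\bb,P)$. By the Yoneda lemma, $\gamma$ is precomposition with a morphism $z:\bb\to\bb$.

Let $Z$ be the cone of $z$. It is a perfect bimodule. Its bimodule dual $Z^!$ is, up to shift, again the cone of an endomorphism of $\bb$. So $E=Z^!(-,L)$ is a perfect right module for every $L$. Step 1 gives, for every $K$,
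\[
0=\Hom^*(Z,\bb_K^\vee\otimes\bb_L)=H(E\otimes_\bb\bb_K^\vee)=H\hom_\bb(E,\bb_K)^\vee .
\]
As $E$ is perfect, it follows that $H\hom_\bb(E,E)=0$, so $E$ is acyclic. Hence $Z^!$ and $Z$ are acyclic, and $z$ is invertible.

\emph{Step 3: the general case.}
Let $\iota:\cc\to\bb$ be the inclusion, regarded as a class in $\HH^0(\cc,\bb)$. By Step 2, $\iota=\gamma_\bb(v)$ for some $v\in\HH_*(\cc,\bb)$.

By stop removal, the cone of $\iota$ is a shift of the bar complex $\cc\otimes_\dd\cc$. This bimodule is built by sums and cones from the bimodules $\cc^D\otimes\cc_{D'}$ with $D,D'\in\dd$. By hypothesis, these have no nonzero morphisms to any shift of $P$. So every class $\xi:\cc\to P[d]$ factors as $\bar\xi\circ\iota$, for some morphism of $\cc$-bimodules $\bar\xi:\bb\to P[d]$. Naturality gives
\[
\xi=\bar\xi_*\gamma_\bb(v)=\pm\gamma_P(\bar\xi_*v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
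Apply Proposition \ref{prop:key} to $P=\bb_K^\vee\otimes(\bb_L/\cc_L)$, whose first factor is local. By \eqref{eq:vanish}, the complex $\homf_\cc(\bb_K,\bb_L/\cc_L)$ is acyclic. So the second arrow in \eqref{eq:composite} is a quasi-isomorphism. The composite is also one, and hence so is $\sigma$. Now apply Lemma \ref{lem:sigma}.
\end{proof}

\subsection{The criterion for $\Psi$}

By the Yoneda lemma and the definition of $\Psi$, the map $\Psi^1$ on $\n(L,K)$ is identified with the restriction $\hom_\cc(\cc_L,\n_K)\to\hom_\dd(\cc_L,\n_K)$. So Lemma \ref{lem:complete} shows that $\Psi$ is a quasi-equivalence if and only if the chain map
\begin{equation}\label{eq:tower}
\prod_k\n(L_k,K)\to\prod_k\n(L_k,K),\qquad (x_k)_k\mapsto(x_k-x_{k+1}f_k)_k
\end{equation}
is a quasi-isomorphism for all $K,L$. Here juxtaposition denotes $\mu^2$, with the usual sign. This observation and the next proposition do not use stop removal.

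\begin{prop}\label{prop:dual}
If $\Psi$ is a quasi-equivalence, then for all $K,L$ the map
\[
\iota c:\varinjlim_kH\pp(K,L_k)\to\varinjlim_kH\bb(K,L_k)=H\bb(K,L)
\]
is bijective.
\end{prop}
\begin{proof}
In each degree, give $\cc$ the discrete topology and $\qq$ the product topology. The differential of $\n$ and composition with $f_k$ are continuous, by (F2) and (F3). So the cone of \eqref{eq:tower} is an acyclic complex of spaces that are admissible in the sense of Appendix \ref{app}. By Lemma \ref{lem:dual}, its continuous dual is acyclic.

The continuous dual of a product is the direct sum of the continuous duals. So the dual of the cone is, up to shift, the mapping telescope of the continuous duals of the complexes $\n(L_k,K)$. Up to shift, these duals are the cones of the transposed continuation maps
\[
c^t:\cc(L_k,K)^\vee[-n]\to\bb(K,L_k).
\]
The transition maps preserve the subcomplexes $\bb(K,L_k)$. On the cohomology of these subcomplexes and of the quotients, they act by composition with $f_k$. The direct limit of the long exact sequences now shows that $c^t$ becomes an isomorphism in the limit. By Lemma \ref{lem:symmetry}, $c^t=\pm\iota c$ on cohomology.
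\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
A morphism of $H\cc$ lies in the image of $c$ exactly when it vanishes in $H\ee$. So (b) says that the ind-object $(L_k)$ becomes zero in $H^0\ee$. Both (b) and (c) depend only on this ind-object of $H^0\cc$, and hence not on the exhausting sequence.

(a)$\Rightarrow$(b). By stop removal and \eqref{eq:colim}, the map $\iota:\varinjlim H\cc(K,L_k)\to H\bb(K,L)$ is bijective. By Proposition \ref{prop:dual}, so is
\[
c:\varinjlim_k H\pp(K,L_k)\to\varinjlim_k H\cc(K,L_k).
\]
Hence $\varinjlim_mH\ee(K,L_m)=0$ for all $K$. Apply this to the identity of $K=L_k$.

(b)$\Rightarrow$(a). Let $L$ be a Lagrangian. After passing to a subsequence, every $f_k$ vanishes in $H\ee$. So $f_k$ is cohomologous in $\n$ to a cocycle $g_k\in\n^1$. Define an endomorphism $S$ of $\prod_k\n(L_k,K)$ by $(Sx)_k=x_{k+1}g_k$. Then \eqref{eq:tower} and $1-S$ agree on cohomology. By (F4), $S$ raises the complete filtration by one. Thus $1-S$ has the inverse $\sum_{i\ge0}S^i$.

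(b)$\Rightarrow$(c). Suppose that $L_k\to L_m$ equals $c(\phi)$. Composition with it sends $a\in H\cc(K,L_k)$ to $c(\phi)a=\pm c(\phi a)$. Its image therefore lies in the image of $c:H\pp(K,L_m)\to H\cc(K,L_m)$, which is finite-dimensional by (F3).

(c)$\Rightarrow$(b), for non-degenerate $\bar X$. We treat $k=0$; the same argument applies to every tail of the sequence. Let $M$ be the telescope of the modules $\cc_{L_k}$. It is the union of the finite telescopes $M_k\simeq\cc_{L_k}$, with $M_0=\cc_L$. Consider the bimodules
\[
P=\cc_L^\vee\otimes M=\bigcup_k\cc_L^\vee\otimes M_k
\quad\subset\quad
P'=\bigcup_k\hom_\K(\cc_L,M_k).
\]
At a pair of Lagrangians, the map on cohomology has the form
\[
\varinjlim_k V^\vee\otimes H\cc(K,L_k)\to\varinjlim_k\hom_\K\big(V,H\cc(K,L_k)\big)
\]
for a graded vector space $V$. It is injective, and (c) makes it surjective. So $P\to P'$ is a quasi-isomorphism.

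The inclusion $\cc_L\to M$ is a Hochschild cocycle with values in $P'$. Its class therefore comes from $\HH^0(\cc,P)$. Since $M$ is local, Proposition \ref{prop:key} writes the latter class as $\gamma_P(\phi)$. Up to shift, $\HH_*(\cc,P)=\varinjlim_kH\pp(L,L_k)$, so $\phi$ is represented in some $H\pp(L,L_k)$.

Now map to $H\hom_\cc(\cc_L,M)=\varinjlim_mH\cc(L,L_m)$, where the identification is evaluation on the unit. The inclusion goes to the identity of $L$. By naturality and Lemma \ref{lem:formula}, $\gamma_P(\phi)$ goes to $\pm c(\phi)$. Hence, for large $m$, the morphism $L\to L_m$ equals $\pm c(f_{m-1}\cdots f_k\phi)$.
\end{proof}

\begin{cor}\label{cor:necessary}
Let $(\bar X,F)$ be any Liouville pair for which $\Psi$ is a quasi-equivalence. Then $\cc/\dd\to\bb$ is cohomologically full. If $\cc$ is smooth and proper, this functor is fully faithful.
\end{cor}
\begin{proof}
The bijection of Proposition \ref{prop:dual} factors through \eqref{eq:colim}. This gives fullness.

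For faithfulness, by \eqref{eq:colim} it suffices to show that a class $a\in H\cc(K,L)$ with $\iota a=0$ vanishes in some $H\cc(K,L_k)$. The module $(\cc^K)^\vee$ is proper, hence perfect by smoothness. So it is a homotopy retract of $\cc_{K'}$ for some twisted complex $K'$. Dualizing, $\cc^K$ is a homotopy retract of a shift of $\pp(K',-)$.

Let $\phi\in H\pp(K',K)$ be the image of the unit. Then $\iota c(a\phi)=\pm\iota(a)\,\iota c(\phi)=0$. By Proposition \ref{prop:dual}, $a\phi$ vanishes in some $H\pp(K',L_k)$. Applying the retraction, $a$ vanishes in $H\cc(K,L_k)$.
\end{proof}

\begin{example}
Condition (c) forces the maps $HW^*_F(K,L)\to HW^*(K,L)$ to have finite rank. For $T^*S^1$ with one stop and a cotangent fiber, this map is the inclusion $\K[t]\to\K[t^{\pm1}]$. So $\Psi$ is not a quasi-equivalence, although Theorem \ref{thm:main} applies.
\end{example}

\subsection{Stops containing a page}\label{sec:pages}

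Put $Y=\p_\infty\bar X$. We take supporting open books $(B,\theta:Y\setminus B\to\R/\Z)$ in the standard form given by the Thurston--Winkelnkemper--Giroux construction \cite{Gi}. After rescaling near the binding, there is then a contact form $\alpha$ on $Y\setminus B$ with two properties. Its Reeb field $R$ satisfies $d\theta(R)>0$. Near $B$,
\[
\alpha=d\theta+\varrho\,\alpha_B ,
\]
where $\alpha_B$ is a contact form on $B$, and $\varrho$ is a radial coordinate tending to $\infty$ at $B$.

The fiber $\Sigma=\theta^{-1}(0)$, with $\lambda=\alpha|_\Sigma$, is a complete Liouville manifold. Let $\pk$ be its core. By a \emph{page} we mean the closure $\bar\Sigma=\Sigma\cup B$, which is a Liouville hypersurface for a suitable contact form on $Y$. The set $\pk$ is compact and invariant under the characteristic foliation. So $\pk\subset\fk$ whenever $\bar\Sigma\subset F_0$.

\begin{lem}\label{lem:isotopy}
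Let $\Lambda\subset Y\setminus\bar\Sigma$ be a closed Legendrian. There is an open set $U\subset Y\setminus(\Lambda\cup\pk)$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Some negative isotopy in $Y$ carries $\Lambda$ into $U$.
\item Every closed Legendrian in $U$ has a positive isotopy inside $U$ that leaves every compact subset of $Y\setminus\pk$.
\end{enumerate}
\end{lem}
\begin{proof}
Near $B$ we have $R=\p_\theta$. So $R$ is complete, and $d\theta(R)$ is bounded above and below by positive constants. For small $\delta$, the Reeb flow therefore embeds $(\Sigma\times(-\delta,\delta),dt+\lambda)$ in the complement of $\Lambda$. Put $U=\Sigma\times(-\delta,0)$.

Let $\psi^s$ be the Liouville flow of $\Sigma$. For $s\ge0$, the maps $(x,t)\mapsto(\psi^{-s}(x),e^{-s}t)$ form a contact isotopy of $U$ into itself, with Hamiltonian $-t>0$. They contract compact sets towards $\pk$. This proves (ii).

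Choose $\epsilon>0$ with $\{-\epsilon\le\theta<0\}\subset U$. Then $\Lambda\subset\{0<\theta<1-\epsilon\}$. Let $g\ge0$ be a smooth function on $\R/\Z$ that vanishes only at $-\epsilon$, and let $V$ be the contact vector field with $\alpha(V)=-g(\theta)$. Near $B$ it equals $-g\,\p_\theta-g'\varrho\,\p_\varrho$, so it is complete.

The component of $V$ in $\ker\alpha$ is $d\alpha$-dual to a multiple of $d\theta$, so it is annihilated by $d\theta$. Hence $d\theta(V)=-g(\theta)\,d\theta(R)$. The flow of $V$ thus moves $\Lambda$ negatively, and carries it into $\{-\epsilon<\theta<0\}$ in finite time. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:page}]
Stop removal holds because $F$ is Weinstein. We verify condition (b) of Theorem \ref{thm:criterion}. We are free to add countably many generic Lagrangians to our collection, since full faithfulness of $\Psi$ passes to full subcategories.

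Let $L$ be a Lagrangian disjoint from $F_0$ at infinity, and apply Lemma \ref{lem:isotopy} to $\Lambda=\p_\infty L$. We get a negative isotopy from $L$ to some $L'$ with $\p_\infty L'\subset U$. After a small perturbation, $\p_\infty L'$ misses $\fk$. Let $f\in HF^0(L,L')$ be the continuation element.

By Lemma \ref{lem:isotopy}(ii) and (W3), $L'$ has a cofinal wrapping in the complement of $\pk$ that never meets $\p_\infty L$. By (W2), the composite
\[
HF^*(L',L)\to HW_\fk^*(L',L)\to HW_\pk^*(L',L)
\]
is an isomorphism. So the first arrow is injective. Now push $L'$ off $F_0$ by an isotopy avoiding $\fk\cup\p_\infty L$. This changes neither that arrow nor the invertibility of $f$ in $\bb$.

The dual of the first arrow is surjective. By (W4), the image of $f$ in $HW_F^0(L,L')$ therefore lies in the image of $c$. So every Lagrangian $L$ has a morphism $f:L\to L'$ that vanishes in $H\ee$ and is invertible in $H\bb$. By stop removal, its cone is split-generated by $\dd$.

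Finally, take an exhausting sequence of Lagrangians $L_k$, as in \S\ref{sec:wrapping}. For large $m$, the morphism $L_k\to L_m$ factors through the morphism $f:L_k\to L_k'$ just constructed. So it vanishes in $H\ee$, which is condition (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rw}]
By Theorem \ref{thm:page}, it suffices to show that $\n/\dd\to\rr$ is a quasi-equivalence; compare \cite[\S4.5]{Gao1}. Essential surjectivity follows from stop removal.

For $D\in\dd$ we have $\cc(D,L_k)\simeq\n(D,L_k)$, so an exhausting sequence in $\cc$ is also exhausting in $\n$. Thus $H(\n/\dd)(K,L)=\varinjlim H\n(K,L_k)$. The quotient $\rr/\n=\bb/\cc$ becomes acyclic in this limit, by stop removal. The limit is therefore $\varinjlim H\rr(K,L_k)=H\rr(K,L)$.
\end{proof}

\begin{example}\label{ex:notfull}
Let $n\ge2$, and let $\bar\Sigma$ be a Weinstein page. Let $G\cong D^*S^{n-1}$ be the ribbon of a small Legendrian unknot disjoint from $\bar\Sigma$, and let $G^+$ be a small positive pushoff of $G$. Theorem \ref{thm:page} applies to $F_0=\bar\Sigma\sqcup G\sqcup G^+$. On the other hand, the doubling construction of \cite{GPS2} embeds the non-proper category $\w(T^*S^{n-1})$ fully faithfully in $\w(\bar X,F_0)$. So every Liouville manifold of dimension at least four has a stop that is not full and for which $\Psi$ is a quasi-equivalence.
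\end{example}

\appendix

\section{Continuous duals of acyclic complexes}\label{app}

Give $\K$ the discrete topology. Call a topological vector space \emph{admissible} if it is complete and Hausdorff, and has a countable basis of neighborhoods of zero consisting of subspaces of at most countable codimension. Discrete spaces of countable dimension are admissible. So are closed subspaces and countable products of admissible spaces. The following is the classical open mapping argument in this setting.

\begin{lem}\label{lem:open}
A continuous linear surjection $\varphi:V\to W$ of admissible spaces is open.
\end{lem}
\begin{proof}
Let $U\subset V$ be an open subspace, and put $U'=\overline{\varphi(U)}$. The space $W/U'$ is Hausdorff and has countable dimension. Its finite-dimensional subspaces are closed and discrete. So $W$ is a countable union of closed subspaces, each containing $U'$ as a relatively open subspace. By Baire's theorem one of them is open. Hence $U'$ is open.

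Choose a neighborhood basis $U=U_1\supset U_2\supset\cdots$ of open subspaces. The subspaces $U_i'$ are open, and by continuity they form a neighborhood basis in $W$. Given $w\in U_1'$, choose $u_i\in U_i$ inductively so that $w-\varphi(u_1+\dots+u_i)\in U'_{i+1}$. The series $\sum u_i$ converges in $U$, and its image is $w$. Thus $\varphi(U)=U'$.
\end{proof}

\begin{lem}\label{lem:dual}
Let $(V^*,d)$ be an acyclic complex of admissible spaces with continuous differential. Then its continuous dual is acyclic.
\end{lem}
\begin{proof}
Let $\ell:V^i\to\K$ be continuous, with $\ell\circ d=0$. By acyclicity, $\ell=\ell'\circ d$ for a functional $\ell'$ on the closed subspace $Z=\ker d\subset V^{i+1}$. By Lemma \ref{lem:open}, the map $d:V^i\to Z$ is open, so $\ell'$ is continuous. Hence $\ell'$ vanishes on $Z\cap U$ for some open subspace $U\subset V^{i+1}$. Extend $\ell'$ by zero on $U$, and then linearly to $V^{i+1}$. This extension is a continuous primitive of $\ell$.
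\end{proof}

\end{document}
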